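# Hedonic Diversity Games: Short Proofs for Two Colors and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hedonic diversity game, each agent has a color and judges a coalition by the proportions of the colors in it. Answering a question of Boehmer and Elkind, Ganian, Hamm, Knop, Schierreich and Suchý proved that with two colors, deciding whether a Nash stable outcome exists is W[1]-hard parameterized by the size $q$ of the smaller color class. We replace their multi-stage proof with a direct reduction from Dominating Set whose correctness takes two paragraphs. The reduction proves more: the problem is W[2]-hard even for dichotomous preferences, and the known $n^{O(q)}$ algorithm is essentially optimal under the Exponential Time Hypothesis. We also give a short derivation of their complexity picture for arbitrarily many colors.

## 1. Introduction

People who split into study groups or dinner tables often care about the mix of backgrounds in their group more than about its individual members. *Hedonic diversity games*, introduced by Bredereck, Elkind and Igarashi [2], model this by giving each agent a color and a preference over color proportions. The basic computational problem, HDG, asks whether the agents can be partitioned into coalitions in a stable way. Two notions of stability are standard:

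- *Nash stability*: no agent gains by moving to another coalition or by leaving to be alone.
- *Individual stability*: any such profitable move would harm a member of the receiving coalition.

Boehmer and Elkind [1] showed that the Nash version is NP-complete for two colors. They solved it in time $(nq)^q\cdot n^{O(1)}$, where $q$ is the size of the smaller color class, and asked whether it is fixed-parameter tractable in $q$. Ganian et al. [9] answered this by proving W[1]-hardness. They also classified HDG under all combinations of five parameters: the number of colors $\gamma$, the number of agent types $\tau$, and upper bounds $\sigma$, $\rho_{\ge1}$, $\rho_{\ge2}$ on the coalition size, the number of coalitions and the number of non-singleton coalitions.

**Our Contribution.** Our main result is a short proof of the two-color theorem of [9], in a stronger form (Theorem 8). The original proof starts from a variant of Group Activity Selection, whose hardness is a separate theorem [7]. It normalizes the group sizes, uses $\Theta(k^4)$ red agents for $k$ activities, and needs five claims involving parity and estimates of ratios.

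We reduce directly from Dominating Set and use $k+1$ red agents. One of them tolerates no blue company, so every stable outcome has an all-red coalition. This coalition offers every blue agent an attractive move, which forces the blue agents into coalitions they approve. Each such coalition uses up one of the other $k$ red agents, and its red fraction names a vertex. The proof occupies Section 5 and is independent of Sections 3 and 4.

We also reprove the classification of [9], shown in Table 1. One structural lemma yields both the algorithm for $\gamma+\sigma$ and the algorithm for $\gamma+\tau$. One two-agent gadget yields all four lower bounds, for both notions of stability. Here we aim only at the classification; in particular, our exponent for $\gamma+\tau$ is $O(\gamma^2\tau^2)$, against $O(\gamma^2\tau)$ in [9].

| The parameter set contains | Complexity |
|---|---|
| $\{\gamma,\sigma\}$ or $\{\sigma,\rho_{\ge1}\}$ | FPT |
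| neither of these, but one of $\{\gamma,\tau\}$, $\{\gamma,\rho_{\ge1}\}$, $\{\gamma,\rho_{\ge2}\}$, $\{\sigma,\rho_{\ge2}\}$ | in XP and W[1]-hard |
| none of these six pairs | para-NP-hard |

*Table 1: The complexity of HDG under either notion of stability.*

**Related Work.** The closest ancestor of our main reduction is the NP-hardness proof of Boehmer and Elkind [1]. It already represents sets by fractions and elements by blue agents, but it uses a number of red agents that grows with the input. Both that proof and the two-color proof in [9] rule out all-blue coalitions by means of red agents who want to join them. We reverse the direction of this pursuit. The mechanism is the familiar two-agent game without a Nash stable outcome, in which one agent wants solitude and the other wants company [2]. Dichotomous diversity games are studied further by Darmann [5].

In Section 3, the use of integer programming, dynamic programming and matching follows [9], where the matching step is traced to [6]. Lemma 1 and Theorem 4 are condensed versions of arguments in [9]. The gadget of Section 4 modifies the trap gadget of [9], itself inspired by an example in [1], so that it can enforce an arbitrary family of coalitions. Our last reduction in that section uses the standard technique of selecting the vertices and edges of a clique separately [8].

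## 2. Preliminaries

We write $[m]=\{1,\dots,m\}$ and abbreviate $C\cup\{i\}$ to $C+i$.

### 2.1 Hedonic Diversity Games

There are $n$ agents, each having one of $\gamma$ colors. A *coalition* is a non-empty set of agents, and it is *trivial* if it is a singleton. Its *palette* is the vector giving the fraction of its members that have each color. Every agent $i$ compares coalitions through a weak order $\succeq_i$ on palettes, taken from a collection of $\tau$ master lists. Preferences are *dichotomous* if each agent *approves* some palettes, prefers these to all others, and is otherwise indifferent. As in [9], algorithms access preferences through a comparison oracle. In all our reductions the oracle can be evaluated in polynomial time.

An *outcome* is a partition of the agents into coalitions. A member $j$ of a coalition $D$ *vetoes* an agent $i\notin D$ if $D\succ_j D+i$; this depends on $i$ only through its color. Under Nash stability, $D$ *accepts* every agent. Under individual stability, it accepts those whom no member vetoes. The empty set accepts everyone.

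An agent $i\in C$ has a *deviation* to $D$, which is another coalition of the outcome or $\emptyset$, if $D$ accepts $i$ and $D+i\succ_i C$. An outcome is *stable* if there is no deviation. Nash stability implies individual stability.

The problems HDG-Nash and HDG-Individual, jointly HDG, take a game and integers $\sigma,\rho_{\ge1},\rho_{\ge2}\le n$. They ask for a stable outcome with at most $\rho_{\ge1}$ coalitions, at most $\rho_{\ge2}$ of them non-trivial, and none larger than $\sigma$. These bounds restrict outcomes, not deviations. Setting a bound to $n$ removes it.

### 2.2 Parameterized Complexity

A problem with parameter $k$ is in FPT if it is solvable in time $f(k)\cdot n^{O(1)}$, and in XP if it is solvable in time $n^{f(k)}$, for a computable $f$. It is para-NP-hard if it is NP-hard for a constant value of $k$. Every W[2]-hard problem is W[1]-hard. We use the following results.

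- Dominating Set asks whether a graph on $m$ vertices has a set of at most $k$ vertices meeting every closed neighborhood $N[u]$. It is W[2]-hard parameterized by $k$. Under the Exponential Time Hypothesis (ETH), it has no $f(k)\cdot m^{o(k)}$ algorithm [3, 4].
- Clique is W[1]-hard parameterized by the clique size [4].
- Exact Cover by 3-Sets and Partition are NP-hard [10].
- Feasibility of integer linear programs is in FPT parameterized by the number of variables [11].
- HDG-Nash is NP-hard for $\gamma=2$, and HDG-Individual is NP-hard for $\gamma=5$ [1]. As in [9], this supplies the entry of Table 1 for $\gamma$ alone. It is used nowhere else.

## 3. Algorithms for the Tractable Cases

Two cases need only exhaustive search.

**Lemma 1.** *HDG is in FPT parameterized by $\sigma+\rho_{\ge1}$, and in XP parameterized by $\sigma+\rho_{\ge2}$.*

*Proof.* A yes-instance has at most $\sigma\rho_{\ge1}$ agents, which gives the first claim. For the second, an outcome is determined by its non-trivial coalitions, so there are at most $(n+1)^{\sigma\rho_{\ge2}}$ outcomes to test. ∎

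We next treat $\gamma+\sigma$ and $\gamma+\tau$ together. Call two agents *twins* if they have the same color and agree on the order of the palettes of all coalitions of size at most $\sigma+1$ in which that color occurs. There are at most $p=(\sigma+2)^\gamma$ such palettes, so $np^2$ oracle calls determine the classes of twins. The number $d$ of classes satisfies
$$d\le\gamma\tau\qquad\text{and}\qquad d\le\gamma p^p .$$
The *shape* of a coalition is the vector in $\mathbb Z_{\ge0}^d$ that counts its members in each class.

Let $D$ be a coalition of size at most $\sigma$ and let $t$ be a class. If $D$ accepts an agent $i\notin D$ of class $t$, let $a_t(D)$ be the rank of $D+i$ in the order of class $t$, with higher ranks better. Otherwise let $a_t(D)=-\infty$.

A *packing* is a family of disjoint coalitions of size at most $\sigma$. It is *stable* if no agent in it has a deviation to another of its coalitions or to $\emptyset$. A coalition $C$ disjoint from the members of a non-empty packing $W$ *fits* $W$ if $W\cup\{C\}$ is a stable packing and
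$$a_t(C)\le\max_{D\in W}a_t(D)\quad\text{for every class }t .$$
All of these notions depend only on the shapes involved.

**Lemma 2.** *An outcome $\Pi$ with coalitions of size at most $\sigma$ is stable if and only if there is a stable packing $W\subseteq\Pi$ with $1\le|W|\le d$ such that every coalition of $\Pi\setminus W$ fits $W$.*

*Proof.* If $\Pi$ is stable, then so is every subfamily of $\Pi$. It therefore suffices to put into $W$, for each class $t$, a coalition of $\Pi$ that maximizes $a_t$.

Conversely, let $W$ be as stated, and suppose that an agent $i\in C$ of class $t$ has a deviation to $D$. The packings $W\cup\{C\}$ and, if $D\neq\emptyset$, $W\cup\{D\}$ are stable. Hence $C$ and $D$ both belong to $\Pi\setminus W$. Choose $D'\in W$ with $a_t(D')\ge a_t(D)$. Then $D'$ accepts $i$ and $D'+i\succeq_i D+i\succ_i C$, contradicting the stability of $W\cup\{C\}$. ∎

**Theorem 3.** *HDG is in FPT parameterized by $\gamma+\sigma$, and in XP parameterized by $\gamma+\tau$.*

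*Proof.* Coalitions of size at most $\sigma$ have at most $s=(\sigma+1)^d$ shapes. Up to shapes, we enumerate the at most $(s+1)^d$ stable packings $W$ with $1\le|W|\le d$. For each $W$, let $w$ be its number of non-trivial coalitions, and let the vector $b$ count the agents of each class that $W$ leaves uncovered. Compute the set $X$ of shapes of coalitions that fit $W$, and let $X'\subseteq X$ consist of the non-trivial ones. By Lemma 2, the answer is yes exactly when, for some $W$, there are non-negative integers $z_x$ with
$$\sum_{x\in X}z_x\,x=b,\qquad \sum_{x\in X}z_x\le\rho_{\ge1}-|W|,\qquad \sum_{x\in X'}z_x\le\rho_{\ge2}-w .$$

Both $d$ and $s$ are bounded by a function of $\gamma+\sigma$. So are the number of systems and the number of variables, and [11] gives the first claim.

For the second claim, view the left-hand sides as one vector in $\{0,\dots,n\}^{d+2}$. Starting from zero and adding one shape at a time, a graph search finds all attainable vectors in time $n^{O(d)}$. The total time is $n^{O(d^2)}$, and $d\le\gamma\tau$. ∎

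When the number of types is unbounded, we assign the agents by a matching.

**Theorem 4.** *HDG is in XP parameterized by $\gamma+\rho_{\ge2}$, and hence also by $\gamma+\rho_{\ge1}$.*

*Proof.* A *plan* is an outcome that obeys the three bounds and in which each agent has been replaced by an empty *seat* of the same color. Under individual stability, a plan may also appoint guards. For a coalition $D$ and a color $c$ that occurs outside $D$, it may make one seat of $D$ a *guard against* $c$. Trivial coalitions of the same color must guard against the same colors. Up to symmetry there are $2^{\gamma^2}n^{O(\gamma\rho_{\ge2}+1)}$ plans.

An agent $i$ of color $c$ is *eligible* for a seat of color $c$ in a coalition $C$ if:

1. $i$ weakly prefers $C$ to being alone, and to joining any other coalition that has no guard against $c$;
2. as a member of $C$, agent $i$ vetoes every color that the seat guards against.

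The plan fixes all palettes in these conditions. We answer yes if some plan admits a perfect matching of agents to seats for which they are eligible. Such a matching gives a stable outcome: by (1), any profitable move leads to a guarded coalition, and by (2) it is vetoed.

Conversely, take the plan of a solution. Under individual stability, whenever a non-trivial coalition rejects a color, let the seat of one vetoing member guard against it. Let the singletons of color $c'$ guard against $c$ if all of them veto $c$.

For the agents' actual seats, (2) holds by construction. Condition (1) follows from stability, except possibly when the target is an unguarded singleton, say of color $c'$. If $c'=c$, joining it gives the same palette as being alone. Otherwise some singleton of color $c'$ accepts $i$, and joining that one gives the same palette. In both cases stability again yields (1).

The last claim holds because we may assume $\rho_{\ge2}\le\rho_{\ge1}$. ∎

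## 4. Lower Bounds

All reductions in this section use the same gadget. Let $V$ be a set of colored agents. Suppose that each non-empty $X\subseteq V$ is declared *good* or *bad*, depending only on its palette. Add two agents $R$ and $B$, each with a new color, and use two master lists:
$$\begin{aligned}
V+R&:\quad \{R,B\}\sim(\text{good }X)\ \succ\ \{R\}\sim X+R\ \succ\ X+B\ \succ\ \text{the rest},\\
B&:\quad (\text{bad }X)+B\ \succ\ \{R,B\}\ \succ\ \text{the rest}.
\end{aligned}$$
Here $X$ ranges over non-empty subsets of $V$, and coalitions in the same tier are tied. These are orders on palettes, because the palette of a coalition reveals whether $R$ and $B$ are present and determines the palette of the remaining members.

**Lemma 5.** *Under either notion of stability, the stable outcomes are exactly those consisting of $\{R,B\}$ and a partition of $V$ into good sets.*

*Proof.* In such an outcome every agent of $V+R$ is in the top tier, and there is no bad set for $B$ to join. The outcome is therefore Nash stable.

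Conversely, consider an individually stable outcome, and suppose that $R$ and $B$ are apart. If $B$ is alone, then $R$ can join $B$ and both gain. Otherwise a companion of $B$ gains by joining the coalition of $R$, whose members are indifferent to this. So $R$ and $B$ are together. They have no further company, since otherwise $R$ would rather be alone. Finally, if a bad set $X$ were a coalition, then $B$ could join it and all of $X+B$ would gain. ∎

It remains to express hard problems as partitions into good sets.

**Theorem 6.** *Under either notion of stability, and already for $\tau=2$, HDG is:*

1. *NP-hard for $\sigma=3$;*
2. *NP-hard for $\rho_{\ge1}=\rho_{\ge2}=3$;*
3. *W[1]-hard parameterized by $\sigma+\rho_{\ge2}$;*
4. *W[1]-hard parameterized by $\gamma+\rho_{\ge1}+\rho_{\ge2}$.*

*Proof.* In each case we specify $V$ and the good sets, and apply Lemma 5. Bounds that are not mentioned are set to $n$. In the first three cases every agent has its own color, so every family of sets can be described by palettes.

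(1) Given an instance of Exact Cover by 3-Sets, let $V$ be the universe and let the given triples be good. The partitions into good sets are the exact covers.

(2) Given an instance of Partition, let $V$ have one agent for each of its positive integers. Call a set good if its sum is half of the total. The partitions into good sets are the solutions, and each has two parts.

(3) Given an instance $(G,k)$ of Clique, let $V$ consist of the vertices and one extra agent $g$. The good sets are the single vertices and the sets $K+g$, where $K$ is a $k$-clique. A partition into good sets exists exactly when $G$ has a $k$-clique. Set $\sigma=k+1$ and $\rho_{\ge2}=2$.

(4) Let $(G,k)$ be an instance of Clique with vertex set $[m]$ and $k\ge2$. For each ordered pair of distinct $i,j\in[k]$, create $m$ *tokens* of color $(i,j)$. Create *markers* $x_i$ for $i\in[k]$ and $y_{ij}$ for $1\le i<j\le k$, each with its own color. A set is good if it consists of

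- a marker $x_i$ and $v$ tokens of each color $(i,j)$ with $j\ne i$, for some vertex $v\in[m]$; or
- a marker $y_{ij}$, $m-u$ tokens of color $(i,j)$ and $m-v$ tokens of color $(j,i)$, for some edge $uv$.

The fraction of a marker's color reveals the size of the set, so goodness depends only on the palette.

A partition into good sets has one part per marker. Let $v_i$ be the vertex described by the part of $x_i$. For $i<j$, the remaining $m-v_i$ tokens of color $(i,j)$ and $m-v_j$ tokens of color $(j,i)$ can only be with $y_{ij}$. Hence $v_iv_j$ is an edge, and $v_1,\dots,v_k$ form a $k$-clique. Conversely, any $k$-clique yields a partition in this way. There are $O(k^2)$ colors, and we set $\rho_{\ge1}=\rho_{\ge2}=k+\binom k2+1$. ∎

In these instances every stable outcome obeys the bounds, so the reductions remain correct when the bounds are removed.

For Nash stability, the value $\rho_{\ge2}=2$ obtained in [9] for case (2) also follows. Delete $B$ and let $R$ approve only $\{R\}$. Then $R$ must be alone, and any member of a bad set would join $R$. The stable outcomes thus consist of $\{R\}$ and a partition of $V$ into good sets.

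**Corollary 7.** *Table 1 holds under both notions of stability.*

*Proof.* Section 3 gives the upper bounds. A parameter set containing neither pair from the first row is a subset of $\{\sigma,\rho_{\ge2},\tau\}$ or of $\{\gamma,\rho_{\ge1},\rho_{\ge2},\tau\}$, so Theorem 6(3) or 6(4) applies. A set containing none of the six pairs is a subset of $\{\sigma,\tau\}$, $\{\rho_{\ge1},\rho_{\ge2},\tau\}$ or $\{\gamma\}$. These cases are covered by Theorem 6(1), Theorem 6(2) and [1], respectively. ∎

## 5. Parameterizing by the Size of the Smaller Color Class

We now prove the main result. With two colors, red and blue, we identify the palette of a coalition with its fraction of red agents.

**Theorem 8.** *HDG-Nash with $\gamma=2$ is W[2]-hard, and hence W[1]-hard, parameterized by the size $q$ of the smaller color class. Under ETH it cannot be solved in time $f(q)\cdot n^{o(q)}$ for any computable $f$. Both statements hold for dichotomous preferences and with no bounds on the number or size of coalitions.*

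*Proof.* Let $(G,k)$ be an instance of Dominating Set with vertex set $[m]$ and $1\le k\le m$. For $v\in[m]$ put
$$\theta_v=\frac1{m+v+1},\qquad\text{and let}\qquad I=\left[\tfrac12,1\right).$$
The fractions $\theta_v$ are distinct and lie strictly between $0$ and $\frac12$. The game has the following agents.

| Agents | Color | Approved fractions |
|---|---|---|
| one *hermit* | red | only $1$ |
| $k$ *selectors* | red | all fractions outside $I$ |
| a *vertex agent* $a_u$ for each $u\in[m]$ | blue | all fractions in $I$, and $\theta_v$ for each $v\in N[u]$ |
| $2km$ *fillers* | blue | all fractions |

Thus $q=k+1$ and $n=O(m^2)$, and the preferences can be written out in polynomial time. Both lower bounds follow once we show that $G$ has a dominating set of size at most $k$ if and only if the game has a Nash stable outcome.

Suppose that $S$ is a dominating set with $|S|\le k$. Assign each vertex $u$ to one vertex of $S\cap N[u]$. For each $v\in S$, form a coalition from one selector, the agents of the at most $m$ vertices assigned to $v$, and enough fillers to bring the number of blue members to $m+v$. This takes at most $2m$ fillers, and the coalition has fraction $\theta_v$. Leave all remaining agents alone; none of them is a vertex agent. Every agent now approves its coalition, so the outcome is Nash stable.

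Conversely, let $\Pi$ be Nash stable. Every red agent approves being alone, and so approves its coalition in $\Pi$. Hence the hermit's coalition $H$ is entirely red. Moreover, no coalition has a fraction in $I$, because it would contain a red agent and no red agent approves such a fraction. A vertex agent $a_u$ could join $H$ and obtain the approved fraction $|H|/(|H|+1)\in I$. So $a_u$ already approves its own coalition, whose fraction must therefore be $\theta_v$ for some $v\in N[u]$. It follows that
$$S=\{v\in[m]:\text{some coalition of }\Pi\text{ has fraction }\theta_v\}$$
is a dominating set. Distinct vertices of $S$ come from distinct coalitions. Each of these contains a red agent and differs from $H$, so it contains a selector. Thus $|S|\le k$. ∎

## 6. Conclusions and Future Work

The two-color lower bound needs only one red agent who insists on red company and $k$ red agents whose coalitions name vertices. Under ETH, the resulting bound shows that the exponent in the algorithm of Boehmer and Elkind [1] is optimal up to a constant factor. For many colors, the classification of [9] follows from exhaustive search, a matching algorithm and Lemmas 2 and 5, together with the known hardness for a constant number of colors.

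Our main reduction uses a separate preference list for each vertex and relies on ties. It would be interesting to find an equally short argument for strict preferences, and to determine the complexity of the two-color problem parameterized by $q+\tau$.
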